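\documentclass[12pt]{article}
\usepackage[vmargin=1.18in,hmargin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\Sb}{\overline\Sigma}
\newcommand{\dcrt}{\phi_n^{\mathrm{dCRT}}}
\newcommand{\ftest}{\phi_n^{\mathrm{MX(2)}}}

\begin{document}

\title{On the power of the distilled conditional randomization test: a short proof via the moments of its $p$-value}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The distilled conditional randomization test (dCRT) checks whether a response $Y$ is independent of a predictor $X$ given covariates $Z$, using a known law for $X$ given $Z$ and a machine learning estimate of $\E[Y|Z]$. Katsevich and Ramdas proved that this test is consistent against partially linear alternatives, and that its local power is a noncentral $\chi^2$ probability governed by the prediction error of the estimate. In this paper, we give a short proof of their theorem under their assumptions. The original argument shows that the data-dependent critical value converges and then exchanges the dCRT for a test that does not resample. We need neither step. The $B$th moment of the dCRT $p$-value is the \emph{unconditional} probability that $B$ resampled statistics are all at least as large as the observed one, and one application of the classical central limit theorem gives the limit of this probability. Since a $p$-value is bounded, these moments determine its limiting law, and hence the power. The same calculation gives the limiting power when the number of Monte Carlo resamples is fixed.
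\end{abstract}

\section{Introduction}

\subsection{Conditional independence testing by resampling}

Suppose we observe $n$ independent copies $(X,Y,Z)\equiv\{(X_i,Y_i,Z_i)\}_{i=1}^n$ of a triple $(\bm X,\bm Y,\bm Z)\sim\mathcal L$, made up of a predictor $\bm X\in\R^d$, a response $\bm Y$ and covariates $\bm Z\in\R^p$. We wish to test
\begin{equation}
H_0:\ \bm Y\indep\bm X\mid\bm Z.
\label{eq:null}
\end{equation}
For instance, $\bm X$ may be a randomized treatment, $\bm Y$ an outcome and $\bm Z$ a long list of baseline measurements. Some restriction on $\mathcal L$ is needed for a valid test to have power \cite{SP20}. The model-X (MX) restriction of Cand\`es et al.\ \cite{CFJL18} is that $\mathcal L(\bm X|\bm Z)$ is known.

Their conditional randomization test (CRT) uses this knowledge as follows. Put $X^{(0)}\equiv X$ and draw resamples $X^{(1)},X^{(2)},\dots$, whose rows $X_i^{(b)}\sim\mathcal L(\bm X|\bm Z=Z_i)$ are independent across $i$ and $b\geq1$ given the data. For a statistic $T$, write $T^{(b)}\equiv T(X^{(b)},Y,Z)$. Fix $\alpha\in(0,1)$ and let $C=C(Y,Z)$ be a conditional $1-\alpha$ quantile of $T^{(1)}$, so that
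\begin{equation}
\PP[T^{(1)}>C\mid X,Y,Z]\ \leq\ \alpha\ \leq\ \PP[T^{(1)}\geq C\mid X,Y,Z].
\label{eq:quantile}
\end{equation}
The CRT $\phi$ equals $1$ if $T^{(0)}>C$ and $0$ if $T^{(0)}<C$. If $T^{(0)}=C$, it takes a value in $[0,1]$ that makes its conditional size exactly $\alpha$. The distilled CRT (dCRT) of Liu et al.\ \cite{LKJR22} builds $T$ from a single regression of $\bm Y$ on $\bm Z$, which need not be refit after resampling.

\subsection{Power analyses of the CRT and two questions}

Katsevich and Ramdas \cite{KR22} determined how the quality of this regression affects power. Their Theorem~4, which we take as the main theorem of that paper, covers vector-valued $\bm X$, non-Gaussian $\mathcal L(\bm X|\bm Z)$, covariates of any dimension and any regression method trained on separate data. Its proof rests on an asymptotic equivalence theorem and five lemmas, one of them imported from Wang and Janson \cite{WJ22}. Niu et al.\ \cite{NCDK24} later obtained the equivalence for scalar $\bm X$ from a conditional central limit theorem.

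Both arguments show that the random threshold $C$ converges, and then rule out that $T^{(0)}$ accumulates near its limit. Both concern the idealized test with infinitely many resamples. This leaves two questions:
\begin{enumerate}
\item[Q1.] Can the power be found without studying the resampling distribution or its quantile?
\item[Q2.] What is the limiting power when only $B$ resamples are drawn?
\end{enumerate}

\subsection{Our contributions}

\paragraph{A1: The moments of the $p$-value reduce the power theorem to one classical limit.}
Each moment of the CRT $p$-value is an ordinary probability about finitely many of the statistics $T^{(0)},T^{(1)},\dots$ (Section~\ref{sec:moments}). For the dCRT, all of these statistics are computed from one sum of i.i.d.\ vectors and one common normalizing matrix. The central limit theorem for that sum therefore handles the observed statistic and its calibration at once. This proves the power theorem at full strength (Section~\ref{sec:power}). The complete proof is Appendix~\ref{app:main}, and it uses no result from \cite{KR22}.

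\paragraph{A2: The same limit gives the power with finitely many resamples.}
For fixed $B$, the limiting power is a mixture of binomial probabilities (Section~\ref{sec:further}). That section also restates the other three CRT theorems of \cite{KR22}, which we prove briefly for completeness.

\paragraph{Notation.}
As in \cite{KR22}, boldface marks a generic observation and regular font marks the sample. Probabilities refer to the data and the resamples together. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\bm\xi\|_{L^q}\equiv\E[\|\bm\xi\|^q]^{1/q}$. Matrix square roots are symmetric. The $\chi^2_d$ law has survival function $\bar F_d$ and $1-\alpha$ quantile $c_{d,1-\alpha}$, and $\chi^2_d(\lambda)$ is the law of $\|N(m,I_d)\|^2$ for $\|m\|^2=\lambda$.

\section{The moments of the CRT $p$-value}\label{sec:moments}

In this section, the statistic $T$ is arbitrary. We first record an exact identity (Section~\ref{sec:identity}) and then turn it into a criterion for limiting power (Section~\ref{sec:criterion}).

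\subsection{An exact identity}\label{sec:identity}

Define the $p$-value of the CRT with and without ties:
\[
p^+\equiv\PP[T^{(1)}\geq T^{(0)}\mid X,Y,Z],\qquad p^-\equiv\PP[T^{(1)}>T^{(0)}\mid X,Y,Z].
\]
By \eqref{eq:quantile}, $T^{(0)}\leq C$ implies $p^+\geq\alpha$, and $T^{(0)}\geq C$ implies $p^-\leq\alpha$. Hence
\begin{equation}
\ind(p^+<\alpha)\ \leq\ \phi\ \leq\ \ind(p^-\leq\alpha).
\label{eq:sandwich}
\end{equation}
Given the data, $T^{(0)}$ is fixed and $T^{(1)},T^{(2)},\dots$ are i.i.d. So for each integer $B\geq1$,
\begin{equation}
\E[(p^+)^B]=\PP\Big[\min_{1\leq b\leq B}T^{(b)}\geq T^{(0)}\Big],\qquad
\E[(p^-)^B]=\PP\Big[\min_{1\leq b\leq B}T^{(b)}>T^{(0)}\Big].
\label{eq:moments}
\end{equation}
The probabilities on the right involve neither conditioning nor the threshold $C$.

\subsection{A criterion for limiting power}\label{sec:criterion}

Now let the law and the statistic depend on $n$. The first moment in \eqref{eq:moments} suffices for consistency, while all the moments together give the power.

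\begin{proposition}\label{prop:criterion}
Let $\phi_n$ be the CRT based on a statistic $T_n$.
\begin{enumerate}
\item[(a)] If $\PP[T_n^{(1)}\geq T_n^{(0)}]\to0$, then $\E[\phi_n]\to1$.
\item[(b)] Let $T_\infty^{(0)},T_\infty^{(1)},\dots$ be independent, with $T_\infty^{(0)}\sim\chi^2_d(\lambda)$ and $T_\infty^{(b)}\sim\chi^2_d$ for $b\geq1$. If
\begin{equation}
(T_n^{(0)},\dots,T_n^{(B)})\to_d(T_\infty^{(0)},\dots,T_\infty^{(B)})\quad\text{for each fixed }B,
\label{eq:joint}
\end{equation}
then $p_n^\pm\to_d\bar F_d(T_\infty^{(0)})$ and $\E[\phi_n]\to\PP[\chi^2_d(\lambda)>c_{d,1-\alpha}]$.
\end{enumerate}
\end{proposition}

The proof (Appendix~\ref{app:main}) is Markov's inequality for part (a) and the method of moments on $[0,1]$ for part (b).

\section{The power of the dCRT against partially linear alternatives}\label{sec:power}

We now describe the tests and alternatives of \cite{KR22} (Section~\ref{sec:setup}), state the theorem (Section~\ref{sec:theorem}) and compare our proof with earlier ones (Section~\ref{sec:comparison}).

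\subsection{The tests and the alternatives}\label{sec:setup}

The law $\mathcal L_n$ and the dimension $p$ may change freely with $n$, while $d$ is fixed and $\bm Y$ is scalar. Put
\[
\mu_n(\bm Z)\equiv\E[\bm X|\bm Z],\qquad\Sigma_n(\bm Z)\equiv\Var[\bm X|\bm Z],\qquad\Sb_n\equiv\E[\Sigma_n(\bm Z)].
\]
Let $\widehat g_n$ be an estimate of $\E[\bm Y|\bm Z]$ trained on separate data. As in \cite{KR22}, the training data are held fixed, so $\widehat g_n$ is a deterministic function. The test statistic is $T_n\equiv\|U_n\|^2$, where
\[
U_n\equiv\frac{\widehat S_n^{-1}}{\sqrt n}\sum_{i=1}^n(Y_i-\widehat g_n(Z_i))(X_i-\mu_n(Z_i)),\qquad
\widehat S_n^2\equiv\frac1n\sum_{i=1}^n(Y_i-\widehat g_n(Z_i))^2\,\Sigma_n(Z_i).
\]
If $\widehat S_n$ is singular, $\widehat S_n^{-1}$ may be any function of $(Y,Z)$; this event will have vanishing probability. The \emph{dCRT} $\dcrt$ is the CRT based on $T_n$. The \emph{MX(2) $F$-test} is $\ftest\equiv\ind(T_n>c_{d,1-\alpha})$.

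The alternatives are
\begin{equation}
\bm Y=\bm X^T\beta_n+g_n(\bm Z)+\bm\epsilon,\qquad\bm\epsilon\sim N(0,\sigma^2),\qquad\bm\epsilon\indep(\bm X,\bm Z),
\label{eq:model}
\end{equation}
with $\sigma^2>0$. Here $\E[\bm Y|\bm Z]=\mu_n(\bm Z)^T\beta_n+g_n(\bm Z)$. Define the error of $\widehat g_n$ and its variance-weighted mean square by
\[
\bm D\equiv\mu_n(\bm Z)^T\beta_n+g_n(\bm Z)-\widehat g_n(\bm Z),\qquad
\mathcal E_n^2\equiv\E\big[\bm D^2\,\Sb_n^{-1/2}\Sigma_n(\bm Z)\Sb_n^{-1/2}\big].
\]

\subsection{The power theorem}\label{sec:theorem}

\begin{theorem}[{Katsevich and Ramdas \cite[Theorem 4]{KR22}}]\label{thm:power}
Assume the model \eqref{eq:model}, the bounds
\begin{equation}
\sup_n\|\Sb_n^{-1}\|<\infty,\quad\sup_n\E\big[\|\bm X-\mu_n(\bm Z)\|^8\big]<\infty,\quad\sup_n\E\big[\bm D^4\|\bm X-\mu_n(\bm Z)\|^4\big]<\infty,
\label{eq:bounds}
\end{equation}
and the limits $\Sb_n\to\Sb$ and $\mathcal E_n^2\to\mathcal E^2$. Let $\phi_n$ be either $\dcrt$ or $\ftest$.
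\begin{enumerate}
\item[(a)] If $\beta_n=\beta\neq0$ for all $n$, then $\E[\phi_n]\to1$.
\item[(b)] If $\beta_n=h_n/\sqrt n$ with $h_n\to h\in\R^d$, then
\[
\E[\phi_n]\to\PP[\chi^2_d(\lambda)>c_{d,1-\alpha}],\qquad\text{where }\lambda\equiv\big\|(\sigma^2I_d+\mathcal E^2)^{-1/2}\Sb^{1/2}h\big\|^2.
\]
\end{enumerate}
\end{theorem}

The proof (Appendix~\ref{app:main}) checks the hypotheses of Proposition~\ref{prop:criterion}. It treats the observed predictor as resample number zero: given $(\bm Z,\bm\epsilon)$, the predictor and its resamples are i.i.d. The observed predictor differs from the others only in that it enters $\bm Y$. Under local alternatives, this shifts the mean of one coordinate block and leaves the limiting covariance unchanged. Normality of $\bm\epsilon$ is not needed; mean zero, variance $\sigma^2$ and a bounded fourth moment suffice.

\subsection{Comparison to earlier proofs}\label{sec:comparison}

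\paragraph{Model-X literature.}
The proof in \cite{KR22} is the only earlier one we know of the full statement. Table~\ref{tab:comparison} lists its ingredients. We keep two of its ideas: splitting the residual $\bm Y-\widehat g_n(\bm Z)$ into signal and noise, and applying the central limit theorem to stacked resamples. The change is to put the observed statistic in the same stack and to compute the law of the $p$-value directly. This removes the equivalence theorem and the imported lemma from the argument, along with the auxiliary null law used there to analyze the observed statistic.

\begin{table}[ht]
\centering
\small
\begin{tabular}{l|l}
Ingredient in \cite{KR22} & Here\\
\hline
Convergence of the threshold (Lemma 1, Theorem 2) & Not used\\
Non-accumulation and equivalence of tests (Theorem 2) & Not used\\
Central limit theorem under two laws (Lemmas 3 and 5) & One application, under $\mathcal L_n$\\
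Uniform continuity of $S^2\mapsto S^{-1}$ (Lemma 2) & Slutsky's lemma\\
Separate higher moment bounds (Lemmas 2--5) & One bound, \eqref{eq:fourth}
\end{tabular}
\caption{What the two proofs of Theorem~\ref{thm:power} require.}
\label{tab:comparison}
\end{table}

Niu et al.\ \cite{NCDK24} replace the imported lemma by conditional versions of the classical limit theorems, but retain the first two rows of the table. Their setting has $d=1$ and allows regressions fit in sample, which we do not treat. Zhang, Chen and Leng \cite{ZCL26} obtain local power for scalar $\bm X$ when the resampling law is estimated and external data are available.

\paragraph{Resampling literature.}
Using independent resamples to remove conditioning goes back to Hoeffding \cite{H52}, who used two of them to show that a randomization distribution converges. The closest general result to Proposition~\ref{prop:criterion}(b) is due to B\"ucher and Kojadinovic \cite{BK19}, who prove that joint unconditional convergence of bootstrap replicates to independent limits is equivalent to convergence of their conditional law. Our criterion could be deduced from that equivalence, but the moment argument never has to pass through the conditional law. The identity \eqref{eq:moments} itself is classical: it underlies the moment proof of de Finetti's theorem \cite[Chapter VII]{F71}. Comparing the observed statistic with randomized copies to prove consistency also appears in Dobriban \cite{D22}.

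\section{Finitely many resamples and related results}\label{sec:further}

Nothing in this section is needed for Theorem~\ref{thm:power}. The proofs are in Appendix~\ref{app:further}.

\subsection{The Monte Carlo dCRT}

In practice, one draws $B$ resamples and rejects when
\[
\widehat p_n\equiv\frac{1}{B+1}\Big(1+\sum_{b=1}^B\ind(T_n^{(b)}\geq T_n^{(0)})\Big)
\]
is at most $\alpha$. The joint limit \eqref{eq:joint} describes this test directly.

\begin{corollary}\label{cor:finite}
Fix $B$ with $\alpha(B+1)\geq1$ and put $k\equiv\lfloor\alpha(B+1)\rfloor-1$. In case (a) of Theorem~\ref{thm:power}, $\PP[\widehat p_n\leq\alpha]\to1$. In case (b), with $P\equiv\bar F_d(T_\infty^{(0)})$ and $T_\infty^{(0)}\sim\chi^2_d(\lambda)$,
\[
\PP[\widehat p_n\leq\alpha]\to\sum_{j=0}^k\binom Bj\E\big[P^j(1-P)^{B-j}\big].
\]
\end{corollary}

Binomial mixtures of this kind are standard in the theory of Monte Carlo tests \cite{J86}. For the dCRT, the formula shows that the regression method affects the local power only through $\lambda$, whatever the number of resamples.

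\subsection{The other CRT theorems of Katsevich and Ramdas}

The next two results do not assume the model \eqref{eq:model}. We claim no new idea for them: the first follows from Hoeffding's argument \cite{H52} and the second from the Neyman--Pearson inequality, as in \cite{KR22}.

\begin{proposition}[{\cite[Theorems 2 and 3]{KR22}}]\label{prop:equivalence}
Put $S_n^2\equiv\E[\widehat S_n^2]$, and assume that for some constants $c_1,c_2$,
\begin{equation}
\|S_n^{-1}\|\leq c_1,\qquad\E\big[(\bm Y-\widehat g_n(\bm Z))^4\,\E[\|\bm X-\mu_n(\bm Z)\|^4\mid\bm Z]\big]\leq c_2.
\label{eq:class}
\end{equation}
\begin{enumerate}
\item[(a)] The dCRT threshold satisfies $C_n\to_pc_{d,1-\alpha}$. Moreover, $\PP[\dcrt\neq\ftest]\to0$ provided that $\lim_{\delta\to0}\limsup_n\PP[|T_n-c_{d,1-\alpha}|\leq\delta]=0$.
\item[(b)] If each $\mathcal L_n$ satisfies \eqref{eq:null}, then $U_n\to_dN(0,I_d)$ and $\E[\ftest]\to\alpha$. The latter limit is uniform over null laws satisfying \eqref{eq:class}.
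\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorem 1]{KR22}}]\label{prop:np}
Let $\bar{\mathcal L}$ be a law under which $\bm Y$ has conditional density $\bar f(\cdot|\bm X,\bm Z)$, and let $\phi^*$ be the CRT based on $T\equiv\prod_{i=1}^n\bar f(Y_i|X_i,Z_i)$. Suppose a test $\phi$ satisfies $\E_{\mathcal L}[\phi|Y,Z]\leq\alpha$ almost surely for every null law with $\mathcal L(\bm X|\bm Z)=\bar{\mathcal L}(\bm X|\bm Z)$. Then $\E_{\bar{\mathcal L}}[\phi]\leq\E_{\bar{\mathcal L}}[\phi^*]$.
\end{proposition}

\section{Discussion}

We obtained the power of the dCRT from the moments of its $p$-value, without locating its critical value. The identity \eqref{eq:moments} holds for any test whose resamples are conditionally i.i.d., so the argument may also shorten other power calculations. The independence of the summands in our proof comes from training $\widehat g_n$ on separate data. For a regression fit in sample, Proposition~\ref{prop:criterion} still applies, but the joint limit \eqref{eq:joint} would need a different justification.

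\begin{thebibliography}{99}

\bibitem{SP20} R.~D. Shah and J.~Peters. The hardness of conditional independence testing and the generalised covariance measure. \emph{Annals of Statistics} 48 (2020), 1514--1538.

\bibitem{CFJL18} E.~Cand\`es, Y.~Fan, L.~Janson and J.~Lv. Panning for gold: `model-X' knockoffs for high dimensional controlled variable selection. \emph{Journal of the Royal Statistical Society, Series B} 80 (2018), 551--577.

\bibitem{LKJR22} M.~Liu, E.~Katsevich, L.~Janson and A.~Ramdas. Fast and powerful conditional randomization testing via distillation. \emph{Biometrika} 109 (2022), 277--293.

\bibitem{KR22} E.~Katsevich and A.~Ramdas. On the power of conditional independence testing under model-X. \emph{Electronic Journal of Statistics} 16 (2022). arXiv:2005.05506.

\bibitem{WJ22} W.~Wang and L.~Janson. A power analysis of the conditional randomization test and knockoffs. arXiv:2010.02304 (2020).

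\bibitem{NCDK24} Z.~Niu, A.~Chakraborty, O.~Dukes and E.~Katsevich. Reconciling model-X and doubly robust approaches to conditional independence testing. \emph{Annals of Statistics} 52 (2024). arXiv:2211.14698.

\bibitem{ZCL26} Y.~Zhang, Z.~Chen and C.~Leng. CRT*: Conditional randomization testing with heterogeneous external and unlabeled data. arXiv:2607.17859 (2026).

\bibitem{H52} W.~Hoeffding. The large-sample power of tests based on permutations of observations. \emph{Annals of Mathematical Statistics} 23 (1952), 169--192.

\bibitem{BK19} A.~B\"ucher and I.~Kojadinovic. A note on conditional versus joint unconditional weak convergence in bootstrap consistency results. \emph{Journal of Theoretical Probability} 32 (2019). arXiv:1706.01031.

\bibitem{F71} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Volume II, second edition. Wiley, 1971.

\bibitem{D22} E.~Dobriban. Consistency of invariance-based randomization tests. \emph{Annals of Statistics} 50 (2022). arXiv:2104.12260.

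\bibitem{J86} K.-H. J\"ockel. Finite sample properties and asymptotic efficiency of Monte Carlo tests. \emph{Annals of Statistics} 14 (1986), 336--347.

\bibitem{V98} A.~W. van der Vaart. \emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\end{thebibliography}

\appendix

\section{Proofs for Sections~\ref{sec:moments} and~\ref{sec:power}}\label{app:main}

We use the following textbook form of the central limit theorem, a special case of \cite[Proposition 2.27]{V98}. If $\zeta_{n1},\dots,\zeta_{nn}$ are i.i.d.\ vectors of fixed dimension with $\sup_n\E\|\zeta_{n1}\|^4<\infty$ and $\Var[\zeta_{n1}]\to\Gamma$, then $n^{-1/2}\sum_i(\zeta_{ni}-\E\zeta_{ni})\to_dN(0,\Gamma)$.

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
(a) By \eqref{eq:sandwich}, Markov's inequality and \eqref{eq:moments},
\[
1-\E[\phi_n]\leq\PP[p_n^+\geq\alpha]\leq\alpha^{-1}\PP[T_n^{(1)}\geq T_n^{(0)}]\to0.
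\]

(b) Put $P\equiv\bar F_d(T_\infty^{(0)})$. Ties have probability zero in the limit \eqref{eq:joint}, so \eqref{eq:moments} gives
\[
\E[(p_n^\pm)^B]\to\PP\Big[\min_{1\leq b\leq B}T_\infty^{(b)}>T_\infty^{(0)}\Big]=\E[P^B]\qquad\text{for every }B\geq1.
\]
Polynomials are uniformly dense in the continuous functions on $[0,1]$, so $p_n^\pm\to_dP$. Since $\PP[P=\alpha]=0$, the expectations of both bounds in \eqref{eq:sandwich} tend to $\PP[P<\alpha]=\PP[T_\infty^{(0)}>c_{d,1-\alpha}]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
For $b\geq0$, put $\bm W^{(b)}\equiv\bm X^{(b)}-\mu_n(\bm Z)$, and let $\bm V\equiv\bm D+\bm\epsilon$. Given $(\bm Z,\bm\epsilon)$, the variable $\bm V$ is fixed and $\bm W^{(0)},\bm W^{(1)},\dots$ are i.i.d.\ with mean zero and variance $\Sigma_n(\bm Z)$. By \eqref{eq:model},
\begin{equation}
\bm\xi^{(b)}\equiv(\bm Y-\widehat g_n(\bm Z))\bm W^{(b)}=\bm V\bm W^{(b)}+\bm W^{(b)}(\bm W^{(0)})^T\beta_n.
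\label{eq:xi}
\end{equation}
The sample versions $(\xi_i^{(0)},\dots,\xi_i^{(B)})$ are i.i.d.\ across $i$. As $\widehat S_n$ depends only on $(Y,Z)$,
\[
T_n^{(b)}=\|\widehat S_n^{-1}A_n^{(b)}\|^2,\qquad\text{where }A_n^{(b)}\equiv\frac1{\sqrt n}\sum_{i=1}^n\xi_i^{(b)}.
\]

\emph{Moments.} The first term on the right of \eqref{eq:xi} has $L^4$ norm at most $\|\bm D\bm W^{(0)}\|_{L^4}+\|\bm\epsilon\|_{L^4}\|\bm W^{(0)}\|_{L^4}$. By Cauchy--Schwarz, the second has $L^4$ norm at most $\|\beta_n\|\,\|\bm W^{(0)}\|_{L^8}^2$. In both parts of the theorem $\beta_n$ is bounded, so \eqref{eq:bounds} gives
\begin{equation}
\sup_n\E\|\bm\xi^{(b)}\|^4<\infty.
\label{eq:fourth}
\end{equation}
Conditioning on $(\bm Z,\bm\epsilon)$, and using $\E[\bm V^2|\bm Z]=\sigma^2+\bm D^2$, we get
\begin{align}
\E[\bm\xi^{(b)}]&=\ind(b=0)\,\Sb_n\beta_n,\label{eq:mean}\\
\E[\bm V^2\bm W^{(a)}(\bm W^{(b)})^T]&=\ind(a=b)\,\Sb_n^{1/2}(\sigma^2I_d+\mathcal E_n^2)\Sb_n^{1/2}\to\ind(a=b)\,\Omega,\label{eq:cov}
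\end{align}
where $\Omega\equiv\Sb^{1/2}(\sigma^2I_d+\mathcal E^2)\Sb^{1/2}$. Both $\Sb$ and $\Omega$ are positive definite by \eqref{eq:bounds}. Finally, $\widehat S_n^2$ is an average of $n$ independent copies of $\E[\bm\xi^{(1)}(\bm\xi^{(1)})^T\mid\bm X,\bm Y,\bm Z]$. The entries of this matrix have bounded second moments by \eqref{eq:fourth} and Jensen's inequality. So by Chebyshev's inequality,
\begin{equation}
\widehat S_n^2-S_n^2\to_p0,\qquad\text{where }S_n^2\equiv\E[\bm\xi^{(1)}(\bm\xi^{(1)})^T].
\label{eq:lln}
\end{equation}

\emph{Part (a).} The matrices $S_n^2$ are bounded by \eqref{eq:fourth}, and $S_n^2\succeq\sigma^2\Sb_n$ because $\E[(\bm Y-\widehat g_n(\bm Z))^2|\bm Z]\geq\sigma^2$. By \eqref{eq:lln}, both $\widehat S_n$ and $\widehat S_n^{-1}$ are therefore $O_p(1)$, and $\widehat S_n$ is invertible with probability tending to one. By \eqref{eq:fourth}, \eqref{eq:mean} and Chebyshev's inequality, $A_n^{(0)}=\sqrt n\,\Sb_n\beta+O_p(1)$ and $A_n^{(1)}=O_p(1)$. Since $\Sb\beta\neq0$, we have $T_n^{(0)}\to_p\infty$, while $T_n^{(1)}=O_p(1)$. The first fact gives the claim for $\ftest$. The two together give it for $\dcrt$, by Proposition~\ref{prop:criterion}(a).

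\emph{Part (b).} Now $\beta_n\to0$, so the second term in \eqref{eq:xi} tends to zero in $L^2$. By \eqref{eq:mean} and \eqref{eq:cov}, the variance of $(\bm\xi^{(0)},\dots,\bm\xi^{(B)})$ tends to $\mathrm{diag}(\Omega,\dots,\Omega)$, and $\E[A_n^{(b)}]\to\ind(b=0)\,\Sb h$. Likewise $S_n^2\to\Omega$, so $\widehat S_n^{-1}\to_p\Omega^{-1/2}$ by \eqref{eq:lln}. The central limit theorem and Slutsky's lemma now give
\[
\big(\widehat S_n^{-1}A_n^{(0)},\widehat S_n^{-1}A_n^{(1)},\dots,\widehat S_n^{-1}A_n^{(B)}\big)\to_d\big(G_0+\Omega^{-1/2}\Sb h,\ G_1,\dots,G_B\big),
\]
with $G_0,\dots,G_B$ independent $N(0,I_d)$. Taking squared norms yields \eqref{eq:joint}, because
\[
\|\Omega^{-1/2}\Sb h\|^2=h^T\Sb^{1/2}(\sigma^2I_d+\mathcal E^2)^{-1}\Sb^{1/2}h=\lambda.
\]
The first coordinate of \eqref{eq:joint} gives the claim for $\ftest$, and Proposition~\ref{prop:criterion}(b) gives it for $\dcrt$.
\end{proof}

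\section{Proofs for Section~\ref{sec:further}}\label{app:further}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Let $N_n\equiv\sum_{b=1}^B\ind(T_n^{(b)}\geq T_n^{(0)})$, so that $\widehat p_n\leq\alpha$ if and only if $N_n\leq k$. In case (a), $\PP[N_n>0]\leq B\,\PP[T_n^{(1)}\geq T_n^{(0)}]\to0$. In case (b), the limit \eqref{eq:joint} has no ties, so the integer $N_n$ converges in distribution to $\sum_{b=1}^B\ind(T_\infty^{(b)}\geq T_\infty^{(0)})$. Given $T_\infty^{(0)}$, this sum is binomial with parameters $B$ and $P$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:equivalence}]
Keep the definitions of $\bm\xi^{(b)}$ and $A_n^{(b)}$, and write $c\equiv c_{d,1-\alpha}$. The second bound in \eqref{eq:class} says that $\E\|\bm\xi^{(1)}\|^4\leq c_2$, so \eqref{eq:lln} still holds. Arguing along subsequences, we may assume that $S_n^2$ converges, and its limit is positive definite by the first bound. For $a,b\geq1$, conditioning on the data gives $\E[\bm\xi^{(b)}]=0$ and $\E[\bm\xi^{(a)}(\bm\xi^{(b)})^T]=\ind(a=b)S_n^2$. By the central limit theorem and Slutsky's lemma, $\widehat S_n^{-1}A_n^{(1)}$ and $\widehat S_n^{-1}A_n^{(2)}$ converge jointly to independent $N(0,I_d)$ vectors.

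(a) For fixed $t$, the first two moments of $q_n(t)\equiv\PP[T_n^{(1)}>t\mid X,Y,Z]$ are $\PP[T_n^{(1)}>t]$ and $\PP[\min(T_n^{(1)},T_n^{(2)})>t]$. These tend to $\bar F_d(t)$ and $\bar F_d(t)^2$, so $q_n(t)\to_p\bar F_d(t)$. For each $\delta>0$, we thus have $q_n(c+\delta)<\alpha<q_n(c-\delta)$ with probability tending to one. On this event, $|C_n-c|\leq\delta$ by \eqref{eq:quantile}. The two tests agree unless $|T_n-c|\leq|C_n-c|$, which gives the second claim.

(b) Under the null, $U_n$ has the same law as $\widehat S_n^{-1}A_n^{(1)}$, which gives both limits. The second is uniform because the sequence $\mathcal L_n$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:np}]
Let $\E_0$ refer to the null law having the same $(\bm X,\bm Z)$ and $(\bm Y,\bm Z)$ marginals as $\bar{\mathcal L}$. Then $m\equiv\E_0[T|Y,Z]$ is the conditional density of $Y$ given $Z$, so $0<m<\infty$ almost surely, and the likelihood ratio of the sample is $T/m$. By \eqref{eq:quantile} and Markov's inequality, $0\leq C/m\leq1/\alpha$. Since $(\phi^*-\phi)(T-C)\geq0$ and $\E_0[\phi^*|Y,Z]=\alpha$,
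\[
\E_{\bar{\mathcal L}}[\phi^*-\phi]=\E_0\Big[(\phi^*-\phi)\frac Tm\Big]\geq\E_0\Big[(\phi^*-\phi)\frac Cm\Big]=\E_0\Big[\big(\alpha-\E_0[\phi|Y,Z]\big)\frac Cm\Big]\geq0.\qedhere
\]
\end{proof}

\end{document}
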